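\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert {#1} \rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Short proofs for scl in Baumslag--Solitar groups]{Stable commutator length in Baumslag--Solitar groups: short proofs of rationality and of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clay, Forester and Louwsma showed that the stable commutator length (scl) of an element of alternating $t$--shape in a Baumslag--Solitar group is computed by a finite rational linear program. We give a two-page proof. The optimal surface is built over a free product of two finite cyclic groups, where gluing is unobstructed, and the return to the Baumslag--Solitar group costs a single commutator.

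We also give short proofs of their bound $\scl \geq 1/12$ for well-aligned elements of groups acting on trees, and of their gap theorem for Baumslag--Solitar groups.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about stable commutator length in a given group are whether it can be computed, and whether its positive values are bounded away from zero. For free groups these were settled by Calegari \cite{Calegari:free} and by Duncan and Howie \cite{DH}, respectively. Clay, Forester and Louwsma \cite{CFL} obtained results of both kinds for the Baumslag--Solitar groups
\[ BS(m,\ell) \ = \ \langle\, a,t \mid t a^m t^{-1} = a^{\ell} \,\rangle, \qquad m,\ell \neq 0. \]
The three theorems below are theirs, and our purpose is to simplify the proofs. Apart from basic facts about HNN extensions and trees, the only result we quote is the standard description of scl by surfaces (Proposition~\ref{prop:surfaces}).

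\subsection*{Stable commutator length in Baumslag--Solitar groups}

An element has \emph{alternating $t$--shape} if it is conjugate to a word
\begin{equation}\label{eq:word}
 \prod_{k=1}^r t a^{i_k} t^{-1} a^{j_k}, \qquad m \nmid i_k, \quad \ell \nmid j_k.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{CFL}}]\label{thm:main}
Let $m \neq \ell$, and let $g \in BS(m,\ell)$ be conjugate to the word \eqref{eq:word}. Then $\scl(g) = (r-M)/2$, where $M$ is the optimal value of the explicit finite-dimensional rational linear program \eqref{eq:lp}. Hence $\scl(g)$ is rational and can be computed.
\end{theorem}

The hard direction in \cite{CFL} is the upper bound, because an optimal vector need not come from a surface. The argument there reglues polygons to control the number of components, solves a system of integer equations for winding numbers, and fills the remaining holes asymptotically using towers of covers.

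A second proof is due to Chen \cite{Chen}, who established rationality for all elements of $BS(m,\ell)$ and well beyond. He showed in particular that an alternating word $g$ has the same scl as the corresponding word $\bar g$ in $Q = \Z/m\Z * \Z/\ell\Z$; see \cite[\S1.1.3]{Chen}. He deduces this from isometric embedding theorems for graphs of groups, which rest on relative scl and normal forms for surfaces. Theorem~\ref{thm:main} then follows from a rationality theorem for $Q$, such as Walker's \cite{Walker}.

We take from Chen the idea of comparing with $Q$, but use none of these results. With $G = BS(m,\ell)$, we prove the closed chain of inequalities
\begin{equation}\label{eq:chain}
 \frac{r-M}{2} \ \leq \ \scl_G(g) \ \leq \ \scl_Q(\bar g) \ \leq \ \frac{r-M}{2}.
\end{equation}
The first comes from cutting a surface along arcs. This is Culler's method \cite{Culler}, and the argument is a trimmed form of the one in \cite[\S\S3--4]{CFL}. The third comes from gluing polygons in an arbitrary way, as in \cite{Calegari:free,BCF,Walker}. The middle inequality replaces all of the work on winding numbers, and it takes a few lines: the errors made in lifting from $Q$ are central in a subgroup, so they collect into one power of $a$, which is one commutator. Since the chain closes up, Chen's equality for these words comes out as a by-product.

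\subsection*{Stable commutator length in groups acting on trees}

A hyperbolic element $g$ of a group acting on a simplicial tree without inversions is \emph{well-aligned} if no element of the form $ghgh^{-1}$ fixes an edge of the axis of $g$.

\begin{theorem}[{\cite[Theorem 6.9]{CFL}}]\label{thm:aligned}
Every well-aligned element has stable commutator length at least $1/12$.
\end{theorem}

\begin{theorem}[Gap theorem, {\cite[Theorem 7.8]{CFL}}]\label{thm:gap}
If $g \in BS(m,\ell)$ and $\scl(g) < 1/12$, then $\scl(g) = 0$.
\end{theorem}

In \cite{CFL} both theorems depend on a case analysis of the relative positions of axes. We use instead the familiar tripod estimate for the counting quasimorphisms of Epstein and Fujiwara \cite{EF}; see \cite[\S2.3]{Calegari:scl}. That this approach recovers the constant of \cite{CFL} for trees was noted by Fern\'os, Forester and Tao \cite[Remark 4.6]{FFT}, so Section~\ref{sec:qm} is included only for completeness. For the gap theorem we keep from \cite{CFL} the notion of a stable segment and the idea of comparing two fundamental domains. Their analysis of involutions is replaced by a count of letters in a periodic word, and their induction on subtrees by a direct calculation. Chen and Heuer \cite{CH} obtain larger gaps under additional hypotheses on the edge groups.

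Theorem~\ref{thm:main} is proved in Sections \ref{sec:lp} and \ref{sec:alt}, which are independent of Sections \ref{sec:qm} and \ref{sec:gap}. We do not revisit the results of \cite{CFL} on extremal surfaces or acylindrical actions.

\section{Preliminaries}

\subsection*{Stable commutator length}

For $g \in [G,G]$, the least number of commutators with product $g$ is denoted $\cl(g)$. If $g^N \in [G,G]$ for some $N>0$, then $\scl(g)$ is the limit of $\cl(g^n)/n$ as $n \to \infty$ through multiples of $N$. Otherwise $\scl(g) = \infty$.

\begin{proposition}[{\cite[Proposition 2.10]{Calegari:scl}}]\label{prop:surfaces}
Let $Y$ be a connected cell complex and $g \in \pi_1(Y)$. Let $S$ be a compact oriented surface, possibly disconnected, with no disk or sphere components. If a map $S \to Y$ sends the boundary components to loops representing positive powers of $g$, with exponents adding up to $n>0$, then $\scl(g) \leq -\chi(S)/2n$.
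\end{proposition}

\subsection*{Baumslag--Solitar groups}

The abelianization of $G = BS(m,\ell)$ is $\Z \times \Z/(\ell-m)\Z$, the factors being generated by $t$ and $a$. The element $a$ has infinite order in $G$.

\begin{lemma}\label{lem:commutator}
An element of $[G,G]$ that is conjugate to a power of $a$ is a single commutator.
\end{lemma}

\begin{proof}
If $a^s \in [G,G]$, then $s = (\ell-m)d$ for some $d \in \Z$, and $a^s = t a^{md} t^{-1} a^{-md}$.
\end{proof}

In particular, Theorem~\ref{thm:main} is trivial when $r=0$. A word representing an element of alternating $t$--shape can be brought to the form \eqref{eq:word} effectively, by cyclic reduction \cite[\S IV.2]{LS}.

\section{Linear optimization}\label{sec:lp}

In this section and the next, $m \neq \ell$ and $g \in G$ is the word \eqref{eq:word}, with $r \geq 1$. Put $x = tat^{-1}$ and $y = a$, so that
\[ x^m = y^{\ell} \qquad \text{and} \qquad g = x^{i_1}y^{j_1} \cdots x^{i_r}y^{j_r}. \]
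Indices are read in $\Z/r\Z$.

\begin{definition}
A \emph{circuit} of length $s \geq 1$ is a cyclically ordered sequence $\alpha = (k_1,\ldots,k_s)$ of indices. Let $e_{p,q}(\alpha)$ be the number of places in $\alpha$ at which $p$ is immediately followed by $q$. The circuit is \emph{$x$--null} if $m \mid i_{k_1} + \cdots + i_{k_s}$, and \emph{$y$--null} if $\ell \mid j_{k_1} + \cdots + j_{k_s}$.
\end{definition}

Null circuits correspond to the potential disks of \cite{CFL}. Let $\cA$ be the finite set of $x$--null circuits of length at most $r\abs{m}$, and $\cB$ the finite set of $y$--null circuits of length at most $r\abs{\ell}$. For a non-negative vector $u$ indexed by circuits, write $\abs{u} = \sum_\alpha u_\alpha$ and $e_{p,q}(u) = \sum_\alpha u_\alpha e_{p,q}(\alpha)$. The linear program is:
\begin{equation}\label{eq:lp}
\begin{gathered}
 \text{maximize } \ \abs{u} + \abs{v} \ \text{ over } \ u \in \R_{\geq 0}^{\cA}, \ v \in \R_{\geq 0}^{\cB}, \ \text{ subject to} \\
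 e_{p,q}(u) = e_{q-1,p}(v) \ \text{ for all } p,q, \qquad \sum_{p,q} e_{p,q}(u) = r.
\end{gathered}
\end{equation}
The constraints imply $\abs{u}, \abs{v} \leq r$, so the feasible set is a compact rational polyhedron. It is non-empty by Proposition~\ref{prop:lower} below. Thus the maximum $M$ is attained at a rational vertex, and $M$ is rational and computable.

\begin{lemma}\label{lem:shorten}
Given a finite list of circuits $\alpha_1, \ldots, \alpha_b$, of which $d$ are $x$--null, there is $u \in \R_{\geq 0}^{\cA}$ with $\abs{u} \geq d$ and $e_{p,q}(u) = \sum_c e_{p,q}(\alpha_c)$ for all $p,q$. The same holds for $y$--null circuits and $\cB$.
\end{lemma}

\begin{proof}
Give the $x$--null circuits weight $1$. Replace each of the others by its $\abs{m}$--fold repetition, which is $x$--null, with weight $1/\abs{m}$. It remains to remove long circuits.

If an $x$--null circuit $(k_1,\ldots,k_s)$ has $s > r\abs{m}$, then the pair
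\[ (k_c, \ i_{k_1} + \cdots + i_{k_{c-1}}) \ \in \ \Z/r\Z \times \Z/m\Z \]
takes the same value at two positions $c < c'$. Then $(k_c, \ldots, k_{c'-1})$ and its complement $(k_{c'}, \ldots, k_s, k_1, \ldots, k_{c-1})$ are shorter $x$--null circuits. Replace the long circuit by these two, each with the weight of the original. This preserves every $e_{p,q}$, since $k_c = k_{c'}$, and it increases the total weight. Repeat until all circuits lie in $\cA$.
\end{proof}

\section{Elements of alternating $t$--shape}\label{sec:alt}

The three propositions that follow are the three inequalities in \eqref{eq:chain}.

\subsection*{Cutting surfaces}

Form a complex $X$ with fundamental group $G$ by attaching the ends of the annulus $S^1 \times [-1,1]$ to a circle $a$, with degree $\ell$ at $-1$ and degree $m$ at $1$. The generator $t$ is the path $\{*\} \times [-1,1]$. Let $C = S^1 \times \{0\}$, and slide the basepoint along the first half of $t$ to $(*,0) \in C$. Then $C$ represents $x^m = y^\ell$. The loop $x^i$ runs forward along $t$, goes $i$ times around $a$, and returns; the loop $y^j$ does the same starting backward along $t$. So the loop $g$ crosses $C$ transversely at the $2r$ junctions between its syllables, in alternating directions, and misses $C$ elsewhere.

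\begin{proposition}\label{prop:lower}
The program \eqref{eq:lp} is feasible, and $\scl_G(g) \geq (r-M)/2$.
\end{proposition}

\begin{proof}
Let $n>0$ be a multiple of $\ell - m$, so that $g^n \in [G,G]$, and let $c = \cl(g^n)$. There is a map $f \colon S \to X$, where $S$ is an oriented surface of genus $c$ whose single boundary component reads $g^n$. The boundary is divided into $nr$ \emph{$x$--sides} and $nr$ \emph{$y$--sides}, one for each syllable, and each side carries the index of its syllable.

Make $f$ transverse to $C$ by a homotopy rel $\partial S$. Then $f^{-1}(C)$ consists of $nr$ proper arcs and some circles, which we ignore. At the two ends of an arc, $\partial S$ crosses $C$ in opposite directions. Hence each arc joins the end of an $x$--side, of index $p$ say, to the beginning of an $x$--side, of index $q$ say. Cut $S$ along all of the arcs to obtain $S'$. Traveling around $\partial S'$, we find that
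\begin{equation}\label{eq:dual}
\begin{gathered}
\text{one copy of the arc leads from an $x$--side $p$ to an $x$--side $q$,} \\
\text{and the other leads from a $y$--side $q-1$ to a $y$--side $p$.}
\end{gathered}
\end{equation}
So each component of $\partial S'$ contains only $x$--sides or only $y$--sides, and their indices form a circuit.

Each arc maps to a based loop in $C$, which is a power of $x^m$. A component of $\partial S'$ with $x$--sides $(k_1,\ldots,k_s)$ therefore represents a power of $x$ with exponent congruent to $i_{k_1} + \cdots + i_{k_s}$ modulo $m$. If this component bounds a disk in $S'$, then the exponent is zero, and the circuit is $x$--null. The same goes for $y$.

Let $d$ be the number of disk components of $S'$. Apply Lemma~\ref{lem:shorten} to the two lists of circuits to get $u$ and $v$ with $\abs{u} + \abs{v} \geq d$. By \eqref{eq:dual}, the pair $(u/n, v/n)$ satisfies the constraints of \eqref{eq:lp}. As $S'$ has no closed components,
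\[ nM \ \geq \ d \ \geq \ \chi(S') \ = \ 1 - 2c + nr. \]
Thus $\cl(g^n)/n \geq (r-M)/2$.
\end{proof}

\subsection*{A central quotient}

Let $Q = \langle\, \bar x, \bar y \mid \bar x^m = \bar y^\ell = 1 \,\rangle$ and $\bar g = \bar x^{i_1} \bar y^{j_1} \cdots \bar x^{i_r} \bar y^{j_r}$. The divisibility conditions in \eqref{eq:word} say that $\bar g$ is cyclically reduced in this free product, so $\bar g$ has infinite order.

\begin{proposition}\label{prop:central}
We have $\scl_G(g) \leq \scl_Q(\bar g)$.
\end{proposition}

\begin{proof}
Let $H = \langle\, x,y \mid x^m = y^\ell \,\rangle$. This group maps to $G$ in the evident way, and its quotient by the central subgroup $\langle y^\ell \rangle$ is $Q$. Let $n>0$ be a multiple of $m\ell(\ell-m)$, so that $g^n \in [G,G]$ and $\bar g^n \in [Q,Q]$. Write $\bar g^n$ as a product of $c = \cl_Q(\bar g^n)$ commutators, lift the equation to $H$, and map it to $G$. The result is
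\[ g^n \ = \ [b_1,b_1'] \cdots [b_c,b_c'] \, a^{\ell d} \]
for some $d \in \Z$. The last factor must lie in $[G,G]$, so it is a commutator by Lemma~\ref{lem:commutator}. Hence $\cl_G(g^n) \leq \cl_Q(\bar g^n) + 1$. Divide by $n$ and let $n \to \infty$.
\end{proof}

\subsection*{Constructing surfaces}

\begin{proposition}\label{prop:upper}
We have $\scl_Q(\bar g) \leq (r-M)/2$.
\end{proposition}

\begin{proof}
Take a rational optimal solution $(u,v)$ of \eqref{eq:lp} and an integer $n>0$ such that $nu$ and $nv$ are integral. For each $\alpha = (k_1,\ldots,k_s) \in \cA$, take $nu_\alpha$ oriented $2s$--gons. Label alternate sides $\bar x^{i_{k_1}}, \ldots, \bar x^{i_{k_s}}$ in order, and call the other sides \emph{seams}. A seam leading from a side of index $p$ to a side of index $q$ has \emph{type} $(p,q)$. Make $\bar y$--polygons from $nv$ in the same way.

Let $Y$ be a connected complex with fundamental group $Q$. Send the seams to the basepoint, and send the labeled sides to fixed loops representing their labels. This map extends over every polygon, because the circuits are null.

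By \eqref{eq:lp}, there are as many $\bar x$--seams of type $(p,q)$ as $\bar y$--seams of type $(q-1,p)$. Pair them off in any way and glue, reversing orientation, to obtain a compact oriented surface $S \to Y$. Where such a pair is glued, $\partial S$ passes from $\bar x^{i_p}$ to $\bar y^{j_p}$ at one end, and from $\bar y^{j_{q-1}}$ to $\bar x^{i_q}$ at the other. So every boundary component reads a positive power of $\bar g$. There are $nr$ sides labeled by powers of $\bar x$, so the exponents add up to $n$.

Every component of $S$ has boundary, and none is a disk, since $\bar g$ has infinite order. Finally, $S$ consists of $nM$ polygons glued along $nr$ pairs of seams, so $-\chi(S) = n(r-M)$. Now apply Proposition~\ref{prop:surfaces}.
\end{proof}

This establishes \eqref{eq:chain}, and with it Theorem~\ref{thm:main}.

\subsection*{An explicit formula}

When $r=1$, a circuit is determined by its length, and the constraints say that the weighted lengths in $u$ and in $v$ each add up to $1$. It is best to use only the shortest null circuits, of lengths $\abs{m}/\gcd(i_1,m)$ and $\abs{\ell}/\gcd(j_1,\ell)$. This recovers \cite[Proposition 5.5]{CFL}:
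\[ \scl(t a^{i} t^{-1} a^{j}) \ = \ \frac12 \Bigl( 1 - \frac{\gcd(i,m)}{\abs{m}} - \frac{\gcd(j,\ell)}{\abs{\ell}} \Bigr) \qquad (m \nmid i, \ \ell \nmid j). \]
For $tat^{-1}a \in BS(2,3)$ the value is $1/12$, so the constant in Theorem~\ref{thm:gap} is sharp.

\section{Quasimorphisms on groups acting on trees}\label{sec:qm}

In this section $G$ is any group acting without inversions on a simplicial tree $T$ with edges of length one. The axis $T_g$ of a hyperbolic element $g$ is oriented in the direction of translation. A \emph{fundamental domain} is an oriented segment $\gamma = [v,gv]$, where $v$ is any point of $T_g$. Call $\gamma$ \emph{reversible} if some translate $h\gamma$, with $h \in G$, lies in $T_g$ and points against the orientation of $T_g$.

\begin{lemma}\label{lem:count}
If a hyperbolic element $g$ has a fundamental domain that is not reversible, then $\scl(g) \geq 1/12$.
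\end{lemma}

\begin{proof}
Let $\gamma = [v,gv]$ be this domain. For points $p,q \in T$, let $c(p,q)$ be the largest number of translates of $\gamma$ with disjoint interiors that lie in $[p,q]$ and point toward $q$. The function $f(p,q) = c(p,q) - c(q,p)$ is antisymmetric and $G$--invariant.

A point $o \in [p,q]$ is interior to at most one member of such a family, so $c(p,q) - c(p,o) - c(o,q)$ is $0$ or $1$. Hence $\abs{f(p,q) - f(p,o) - f(o,q)} \leq 1$. Taking $o$ to be the center of the tripod spanned by three points $p_1, p_2, p_3$ gives
\[ \abs{f(p_1,p_2) + f(p_2,p_3) + f(p_3,p_1)} \ \leq \ 3. \]
So $\varphi(h) = f(v,hv)$ satisfies $\abs{\varphi(hh') - \varphi(h) - \varphi(h')} \leq 3$ and $\varphi(h^{-1}) = -\varphi(h)$. A product of $b \geq 1$ commutators has $4b$ factors, whose values under $\varphi$ cancel in pairs; thus $\varphi \leq 3(4b-1)$ on such a product. As $\gamma$ is not reversible, $\varphi(g^n) = n$ for $n>0$. Therefore $n \leq 12 \cl(g^n)$ whenever $g^n \in [G,G]$.
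\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aligned}]
Let $g$ be well-aligned and let $v$ be the midpoint of an edge of $T_g$. If $h$ carries $[v,gv]$ into $T_g$ reversing its direction, then $hgv = g^{-1}hv$. So $ghgh^{-1}$ fixes $hv$, and with it the edge of $T_g$ through $hv$, a contradiction. Hence Lemma~\ref{lem:count} applies.
\end{proof}

\section{The gap theorem}\label{sec:gap}

Now let $G = BS(m,\ell)$, allowing $m=\ell$, and let $T$ be its Bass--Serre tree \cite{Serre}. The vertices are the cosets $h\langle a \rangle$, and an edge joins $h\langle a \rangle$ to $ht\langle a \rangle$ for each $h \in G$. Define the \emph{height} $F(h\langle a \rangle)$ to be the exponent sum of $t$ in $h$, and extend $F$ linearly over edges. Each element of $G$ shifts all heights by its own exponent sum. The following is the case of \cite[Proposition 7.2]{CFL} that we need.

\begin{lemma}\label{lem:rigid}
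Let $\sigma \subset L$ be subtrees of $T$ with $F(\sigma) = F(L)$. If $u \in G$ fixes $\sigma$ pointwise, then it fixes $L$ pointwise.
\end{lemma}

\begin{proof}
At a vertex $v = h\langle a \rangle$ fixed by $u$, define $s(v)$ by $h^{-1}uh = a^{s(v)}$. An edge going up from $v$ is fixed if and only if $\ell \mid s(v)$, and an edge going down from $v$ is fixed if and only if $m \mid s(v)$. Moving up a fixed edge multiplies $s$ by $m/\ell$. As the fixed set is connected, $s(v)$ depends only on $F(v)$.

Suppose an edge $e$ of $L$ has a fixed endpoint. Some edge of $\sigma$ has the same image under $F$, and the divisibility condition that holds for that edge then holds for $e$. So $e$ is fixed, and the lemma follows since $L$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose $\scl(g) < 1/12$. Then some positive power of $g$ lies in $[G,G]$, so $g$ preserves heights. If $g$ fixes a vertex, then $\scl(g) = 0$ by Lemma~\ref{lem:commutator}. Assume therefore that $g$ is hyperbolic. By Lemma~\ref{lem:count}, every fundamental domain is reversible. We will show that the whole axis is reversible.

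The function $F$ is periodic along $T_g$, so $J = F(T_g)$ is a compact interval of positive length. As in \cite{CFL}, a segment of $T_g$ is \emph{stable} if it is minimal among those with image $J$. Stable segments have disjoint interiors, and they alternately ascend and descend. List them in order as $\sigma_k$, $k \in \Z$. Then $g\sigma_k = \sigma_{k+N}$ for an even number $N>0$.

Let $\tau_k$ be the oriented segment from the beginning of $\sigma_k$ to the end of $\sigma_{k+1}$. Regard its $G$--orbit as a letter $w_k$, which depends only on $k$ modulo $N$. A bar will denote reversal of orientation, both for segments and for letters. We use repeatedly that an element carrying one segment with image $J$ to another must preserve heights, and so matches up their stable subsegments.

\medskip
\emph{Step 1: for each $i$ there is an even integer $s_i$ such that $\overline{w}_k = w_{s_i-k}$ whenever $k \not\equiv i \pmod N$.} Let $\gamma$ be the fundamental domain that begins where $\sigma_{i+1}$ does. It contains $\sigma_{i+1}, \ldots, \sigma_{i+N}$. Choose $h$ carrying $\gamma$ into $T_g$ with its direction reversed. Both $\gamma$ and $h\gamma$ cover a full period, so both have image $J$. Hence there is an integer $s_i$ with
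\[ h\sigma_k = \overline{\sigma}_{s_i+1-k} \qquad (i < k \leq i+N). \]
One of $\sigma_k$ and $\sigma_{s_i+1-k}$ ascends and the other descends, so $s_i$ is even. Finally, $h\tau_k = \overline{\tau}_{s_i-k}$ for $i<k<i+N$.

\medskip
\emph{Step 2: with $s = s_0$, we have $\overline{w}_k = w_{s-k}$ for all $k$.} Only $k \equiv 0$ is in question. If $s \not\equiv 0 \pmod N$, then Step 1 with $k=s$ gives $\overline{w}_s = w_0$, as required. Suppose $s \equiv 0$. The reflection $k \mapsto -k$ shows that $w_0$ and $\overline{w}_0$ occur equally often at the non-zero even residues modulo $N$. The reflection $k \mapsto s_1 - k$ shows that they occur equally often at all even residues. So they occur equally often at the residue $0$, which means that $\overline{w}_0 = w_0$.

\medskip
\emph{Step 3: $\scl(g) = 0$.} By Step 2 there are elements $h_k$ with $h_k \tau_k = \overline{\tau}_{s-k}$. Both $h_k$ and $h_{k+1}$ take $\sigma_{k+1}$ to $\overline{\sigma}_{s-k}$, so they agree on $T_g$ by Lemma~\ref{lem:rigid}. Thus $h = h_0$ takes every $\tau_k$ to $\overline{\tau}_{s-k}$, and acts on $T_g$ as a reflection.

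Let $n>0$ be such that $g^n \in [G,G]$. The element $g^n h g^n h^{-1}$ lies in $[G,G]$ and fixes $T_g$ pointwise, so it is a commutator by Lemma~\ref{lem:commutator}. Hence
\[ g^{2n} \ = \ (g^n h g^n h^{-1})(h g^{-n} h^{-1} g^n) \]
is a product of two commutators. As $n$ can be arbitrarily large, $\scl(g) = 0$.
\end{proof}

\end{document}
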